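\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short classification of the superintegrable potentials\\
on the Darboux space of type one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system with two degrees of freedom is quadratically superintegrable when it
has three functionally independent integrals of degree at most two in the
momenta. Kalnins, Kress and Winternitz found that the metric
$2u(du^2+dv^2)$ carries essentially three real potentials with this property.
We give a short and self-contained proof of their theorem. One elementary
lemma is applied twice, first to find the Killing tensors and then to settle
the only case in which the equations for the potential cannot be integrated at
sight. Neither separable coordinates nor any earlier classification is used.
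The quantum problem is shown to have the same answer.
\end{abstract}

\section{Introduction}

An integral of a Hamiltonian $H$ is a function $Y$ on phase space with
$\{Y,H\}=0$. In two degrees of freedom we call $H$ \emph{superintegrable} if it
has integrals $Y_1,Y_2$, polynomial of degree at most two in the momenta, such
that $dH\wedge dY_1\wedge dY_2$ is not identically zero. Such systems were
classified for the real Euclidean plane in \cite{FMSUW}, and for the complex
plane and sphere in \cite{KKPM}.

Curvature need not be constant for this to occur. Koenigs \cite{Koenigs} listed
four types of surfaces of revolution with superintegrable geodesic flow, now
called Darboux spaces. The first has the real form $ds^2=2u(du^2+dv^2)$, and a
particle on it has the Hamiltonian
\begin{equation}\label{H}
H=H_0+V(u,v)\,,\qquad H_0=\frac{p_u^2+p_v^2}{4u}\,.
\end{equation}
Kalnins, Kress and Winternitz \cite{KKW} showed that $V$ must belong to one of
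three families if $H$ is to be superintegrable. They start from the known
Killing tensors, sort them into three conjugacy classes, and construct
separable coordinates for each class. In each coordinate system they then
impose a second integral, by a calculation of which only the outcome is
printed. The other Darboux spaces were treated in the same way in \cite{KKMW}.

Later work placed these systems inside general classifications. Kalnins, Kress
and Miller \cite{KKM} use their structure theory and the St\"ackel transform to
pass to spaces of constant curvature. Daskaloyannis and Ypsilantis \cite{DY}
obtain six classes from the quadratic Poisson algebra. Fordy \cite{Fordy}
constructs the integrals of the free motion by an Ansatz in conformal
symmetries, and Fordy and Huang \cite{FH} recover potentials by reduction from
three dimensions.

The purpose of this article is to prove the theorem of \cite{KKW} directly,
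with every calculation shown. Several ingredients are well known. The
Cauchy--Riemann equations for the leading coefficients of an integral are
classical, and pairs of Bertrand--Darboux equations are the usual starting point
\cite{FMSUW,KKPM}. Working with $uV$ in place of $V$ is the idea behind
coupling-constant metamorphosis \cite{HGDR}, and it is explicit in \cite{DY}.
Integrals are written with a term ``function times $H$'' in \cite{Fordy}. What
we add is the observation that both the Killing tensors and the potentials are
controlled by the same pair of linear equations, which has only the zero
solution.

Section \ref{sec:eq} derives the equations for an integral and proves the lemma
about this pair. Section \ref{sec:free} finds the Killing tensors, and Section
\ref{sec:super} contains the classification. The Schr\"odinger operator is
treated in Section \ref{sec:quantum}. Throughout, the coefficients and the
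potential are real and smooth on a connected open set
$\Omega\subset\{u>0\}$, and subscripts $u,v$ on them denote derivatives.

\section{On the equations for a quadratic integral}\label{sec:eq}

Put $W=uV$. Then $p_u^2=4uH-4W-p_v^2$. Using this to eliminate $p_u^2$, we can
write every even polynomial of degree at most two in the momenta uniquely as
\begin{equation}\label{L}
L=Ap_up_v+Bp_v^2+2\phi-2\psi H\,,
\end{equation}
where $A,B,\phi,\psi$ are functions of $u,v$. Hamilton's equations give
\[
2u\{\,\cdot\,,H\}=p_u\partial_u+p_v\partial_v
 +2(H-W_u)\partial_{p_u}-2W_v\partial_{p_v}\,.
\]
We apply this to (\ref{L}) and eliminate $p_u^2$ from the one term
$A_up_u^2p_v$ in which it appears:
\begin{align*}
2u\{L,H\}={}&(B_v-A_u)\,p_v^3+(A_v+B_u)\,p_up_v^2\\
 &-2\psi_u\,Hp_u+2(2uA_u+A-\psi_v)\,Hp_v\\
 &+2(\phi_u-AW_v)\,p_u+2(\phi_v-AW_u-2BW_v-2A_uW)\,p_v\,.
\end{align*}
At each point of $\Omega$ the six polynomials $p_v^3$, $p_up_v^2$, $Hp_u$,
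$Hp_v$, $p_u$, $p_v$ are linearly independent. Hence $L$ is an integral if and
only if
\begin{align}
A_u&=B_v\,, & A_v&=-B_u\,,\label{CR}\\
\psi_u&=0\,, & \psi_v&=2uA_u+A\,,\label{psi}\\
\phi_u&=AW_v\,, & \phi_v&=AW_u+2BW_v+2A_uW\,.\label{phi}
\end{align}

We shall solve these equations with the following instance of the principle
that a solution of a linear equation can have a branch line only along a
characteristic.

\begin{lemma}
Let $c,d,\kappa,\mu$ be real constants with $c^2+\kappa c+\mu\neq0$, and let
$\ell=u+cv+d$. If
\[
2\ell F_u+3F=0\qquad\text{and}\qquad F_{vv}+\kappa F_{uv}+\mu F_{uu}=0
\]
on $\Omega$, then $F=0$.
\end{lemma}

\begin{proof}
On a coordinate rectangle where $\ell\neq0$, the first equation gives
$F=h(v)|\ell|^{-3/2}$. The second, multiplied by $|\ell|^{7/2}$, becomes
\begin{equation}\label{poly}
\tfrac{15}{4}(c^2+\kappa c+\mu)\,h-\tfrac32(2c+\kappa)\,h'\ell+h''\ell^2=0\,.
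\end{equation}
For fixed $v$ this is a polynomial in $\ell$ vanishing on an interval. Its
constant term is therefore zero, so $h=0$. Where $\ell=0$, the first equation
itself says $F=0$.
\end{proof}

\section{The free particle in the Darboux space of type one}\label{sec:free}

Equations (\ref{CR}) and (\ref{psi}) do not involve the potential. They say
that the quadratic part of $L$ is an integral of the free motion.

By (\ref{CR}) the function $A$ is harmonic, and so is $A_u$. Cross
differentiation in (\ref{psi}) gives $2uA_{uu}+3A_u=0$. The Lemma, with
$F=A_u$, $c=d=\kappa=0$ and $\mu=1$, shows that $A_u=0$. Then $A_{vv}=0$, and
(\ref{CR}), (\ref{psi}) integrate to
\begin{equation}\label{AB}
A=\alpha+\beta v\,,\qquad B=\gamma-\beta u\,,\qquad
2\psi=2\alpha v+\beta v^2+\delta
\end{equation}
with constants $\alpha,\beta,\gamma,\delta$. Conversely, (\ref{AB}) solves
(\ref{CR}) and (\ref{psi}). The quadratic part of $L$ is thus
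$\alpha X_1+\beta X_2+\gamma K^2-\delta H_0$, where
\[
K=p_v\,,\qquad X_1=p_up_v-2vH_0\,,\qquad X_2=p_v(vp_u-up_v)-v^2H_0
\]
are the integrals listed in \cite{KKW}. We call $(\alpha,\beta,\gamma)$ the
\emph{label} of $L$.

\section{Superintegrable systems for the Darboux space of type one}
\label{sec:super}

We now turn to the remaining equations (\ref{phi}). In view of (\ref{AB}),
their compatibility condition is the Bertrand--Darboux equation
\begin{equation}\label{BD}
(\alpha+\beta v)(W_{vv}-W_{uu})-2(\gamma-\beta u)W_{uv}+3\beta W_v=0\,.
\end{equation}

\begin{theorem}[Kalnins, Kress and Winternitz]
The Hamiltonian (\ref{H}) is superintegrable if and only if, after a
translation of $v$ and the addition of a constant, $V$ is one of the following.
\begin{enumerate}
\item $\displaystyle V=\frac{b_1(4u^2+v^2)}{4u}+\frac{b_2}{u}+\frac{b_3}{uv^2}$,
 with $b_3=0$ if $\Omega$ meets the line $v=0$.
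\item $\displaystyle V=\frac{a_1+a_2v+a_3(u^2+v^2)}{u}$.
\item $\displaystyle V=\frac au$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be superintegrable. The labels of its even integrals form a subspace
$S\subset\mathbb R^3$, and we first check that $\dim S\geq2$.

An integral with label zero has constant $\phi$ and $\psi$. So if
$\dim S\leq1$, all even integrals lie in the span of $1$, $H$ and a single
integral $L$. Split any integral $Y$ of degree at most two into its even and
odd parts $Y^+$ and $Y^-$. Each is an integral, because $H$ is even. Both $Y^+$
and $(Y^-)^2$ then lie in that span, so $dY$ is a combination of $dH$ and $dL$
on a dense open set. This contradicts superintegrability.

Now project $S$ to the $(\alpha,\beta)$ plane. If the projection is not onto,
it has a kernel, so $(0,0,1)\in S$. In that case (\ref{BD}) gives $W_{uv}=0$,
and $S$ also contains a nonzero label $(\alpha,\beta,0)$. There are thus three
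cases.

\begin{enumerate}
\item \emph{The projection is not onto, and $\beta\neq0$.}

A translation of $v$ makes $\alpha=0$, and (\ref{BD}) reads
\[
vW_{vv}+3W_v=vW_{uu}\,.
\]
Differentiating in $u$ gives $W_{uuu}=0$. Since $W_{uuv}=0$ as well, $W_{uu}$
is a constant $2b_1$. The functions $W_u-2b_1u$ and $v^3W_v-\frac12b_1v^4$ now
have zero gradient. Call their values $b_0$ and $-2b_3$, noting that $b_3=0$ if
$\Omega$ meets $v=0$. Then
\[
W=b_0u+b_1\left(u^2+\tfrac14v^2\right)+b_2+\frac{b_3}{v^2}\,.
\]

\item \emph{The projection is not onto, and $\beta=0$.}

Here (\ref{BD}) gives $W_{uu}=W_{vv}$. Together with $W_{uv}=0$ this makes all
third derivatives vanish, and
\[
W=a_0u+a_1+a_2v+a_3(u^2+v^2)\,.
\]

\item \emph{The projection is onto.}

Then $S$ contains labels $(1,0,c)$ and $(0,1,-d)$, for which (\ref{BD}) reads
\begin{align}
W_{vv}-W_{uu}-2cW_{uv}&=0\,,\label{E1}\\
v(W_{vv}-W_{uu})+2(u+d)W_{uv}+3W_v&=0\,.\label{E2}
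\end{align}
Put $F=W_v$. Subtracting $v$ times (\ref{E1}) from (\ref{E2}), and
differentiating (\ref{E1}) in $v$, we obtain
\[
2(u+cv+d)F_u+3F=0\,,\qquad F_{vv}-2cF_{uv}-F_{uu}=0\,.
\]
The Lemma applies, since $c^2+\kappa c+\mu=-(1+c^2)\neq0$. Hence $W_v=0$. Now
(\ref{E1}) gives $W_{uu}=0$, so $W=a_0u+a$.
\end{enumerate}

In each case the term of $W$ linear in $u$ is an additive constant in $V$.
Removing it leaves the stated potential.

For the converse it is enough to treat the first two families, since they
contain the third. Take $(\alpha,\beta)=(0,1)$ for the first and
$(\alpha,\beta)=(1,0)$ for the second, and put $A=\alpha+\beta v$. In both
families
\[
W=ku^2+g(v)\,,\qquad Ag''+3\beta g'=2kA\,,
\]
with $k=b_1$ or $k=a_3$. Therefore (\ref{phi}) is solved by $\phi=uAg'$ for the
label $(\alpha,\beta,0)$, and by $\phi=2g$ for the label $(0,0,1)$. This gives
the integrals
\begin{align*}
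R_1&=Ap_up_v-\beta up_v^2+2uAg'-(2\alpha v+\beta v^2)H\,,\\
R_2&=p_v^2+4g\,.
\end{align*}
At $p_u=0$ their Jacobian with $H$ is
\[
\frac{\partial(R_1,R_2,H)}{\partial(p_u,p_v,u)}
 =2Ap_v^2\left(V_u-\frac{p_v^2}{4u^2}\right),
\]
which is not identically zero. The three functions are rational, so they are
independent on a dense open set.
\end{proof}

The third potential belongs to both of the other families. It therefore has
both versions of $R_1$, and it also has the linear integral $K$. Case 3 of the
proof shows that it is the only potential, up to a constant, with $\dim S=3$.
For every other potential in the list, $1,H,R_1,R_2$ span the even integrals of
degree at most two.

\section{The corresponding quantum systems}\label{sec:quantum}

Let $\Delta=\partial_u^2+\partial_v^2$ and $\hat H=-\Delta/(4u)+V$. To
$Y=a^{jk}p_jp_k+\xi^jp_j+b$ we associate the operator
\[
\hat Y=-\frac1u\,\partial_j\,ua^{jk}\partial_k
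 -i\left(\xi^j\partial_j+\frac{1}{2u}\,\partial_j(u\xi^j)\right)+b\,.
\]
This is the general operator of order at most two that is formally
self-adjoint for the Riemannian measure. We show that $[\hat Y,\hat H]=0$ if
and only if $\{Y,H\}=0$. The Theorem then holds for $\hat H$ as well, with
independence of operators understood as that of the corresponding functions
$Y$. An equivalence of this kind is known in greater generality \cite{Carter},
but here it can be checked directly.

As $\hat H$ is real, the real and imaginary parts of $\hat Y$ can be treated
separately. They correspond to $Y^+$ and $Y^-$. For $Y^-$, the leading terms of
either condition say that $\xi$ is a Killing vector. A Killing vector is
divergence free and commutes with the Laplace--Beltrami operator, so both
conditions then reduce to $\xi^j\partial_jV=0$.

For $Y^+=L$, the leading terms of either condition are (\ref{CR}) and
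(\ref{psi}), so we may assume (\ref{AB}). Since $\psi_v=A$, we find
\[
\hat L=Q+2\phi-2\psi\hat H\,,\qquad
Q=-(A\partial_u+B\partial_v)\partial_v-\tfrac12\beta\,\partial_u\,.
\]
The operator $Q$ is a polynomial in Euclidean translations and rotations, so it
commutes with $\Delta$. For any functions $f$ and $U$ it follows that
\begin{gather*}
[Q+2f,\,4U-\Delta]=4Z\cdot\nabla+2\operatorname{div}Z\,,\\
Z=(f_u-AU_v\,,\ f_v-AU_u-2BU_v)\,,
\end{gather*}
with the Euclidean gradient and divergence. From $4u\hat H=4W-\Delta$ we have
\[
4u\,[\hat L,\hat H]=[Q+2\phi,\,4W-\Delta]-[Q+2\psi,\,4u-\Delta]\,\hat H\,.
\]
The last commutator is zero, because its $Z$ is $(\psi_u,\psi_v-A)=0$. The
first commutator on the right vanishes exactly when (\ref{phi}) holds. This
proves the equivalence.

\section{Conclusion}

The three potentials of \cite{KKW} correspond to the three cases that arise on
projecting the space of labels to the $(\alpha,\beta)$ plane. The proof needs
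only the equations (\ref{CR})--(\ref{phi}) and the Lemma, and it makes no
assumption of analyticity or of nondegeneracy of the potential. The separable
coordinates and the quadratic algebras of these systems play no part in it. They
are worked out in \cite{KKW} and are not rederived here.

The argument also shows why the classification is a real one, as it is in
\cite{KKW}. The inequality $1+c^2\neq0$ can fail over $\mathbb C$. For $c=i$,
equation (\ref{poly}) reduces in Case 3 to $h''=0$, and (\ref{E1}), (\ref{E2})
have the further solutions
\[
W=\frac{k_1+k_2(2u+2d+iv)}{\sqrt{u+iv+d}}+k_3\,.
\]
We do not claim this complex family as new. To our recollection it is the
system called D1A in the lists of Kalnins, Miller and Subag \cite{KMS}.

\end{document}
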